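\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\longrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Property $(\beta)$ and an asymptotic form of Ribe's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ribe, coarse Lipschitz embeddings preserve the local structure of Banach spaces. As Baudier and Lancien have stressed, no asymptotic analogue of this theorem was known. We prove one for target spaces with property $(\beta)$ of Rolewicz, and thus for all superreflexive targets. If $Y$ coarse Lipschitz embeds with distortion $D$ into such a space $X$, then every asymptotic model of $Y$ generated by weakly null sequences is $D$-finitely representable in the asymptotic structure of $X$. We deduce that a space with a subsymmetric basis which coarse Lipschitz embeds into a reflexive Orlicz sequence space embeds into it linearly.
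\end{abstract}
\subjclass[2010]{Primary 46B80; Secondary 46B06, 46B20, 46B45}
\maketitle

\section{Introduction}

All Banach spaces are real. A map $f:Y\tto X$ is a \emph{coarse Lipschitz embedding with distortion at most $D$} if there are $A,\theta>0$ such that
$$A\|y-y'\|\le \|f(y)-f(y')\|\le AD\|y-y'\|\quad\text{whenever }\|y-y'\|\ge\theta .$$
Every uniform homeomorphism between Banach spaces is such an embedding. Ribe's theorem \cite{Ribe} (see also \cite[Chapter 10]{BeLi}) asserts that the finite-dimensional subspaces of $Y$ then embed linearly into $X$ with a uniform constant. It accounts at once for the nonlinear stability of all local properties.

For asymptotic properties, stability has been obtained one property at a time. Godefroy, Kalton and Lancien \cite{GKL} treated asymptotic uniform smoothness under uniform homeomorphisms. For coarse Lipschitz embeddings, Kalton and Randrianarivony \cite{KR} bounded the spreading models of $Y$ from above by the modulus of asymptotic smoothness of a reflexive target, and Kalton \cite{K13} obtained lower bounds from its modulus of asymptotic convexity. The upper bound is extended to asymptotic models in the monograph of Baudier and Lancien \cite{BL}. Such bounds do not describe a model lying strictly between the two moduli. The absence of an asymptotic analogue of Ribe's theorem is pointed out in the introduction of \cite{BL}.

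Here we prove such an analogue when the target has property $(\beta)$. The whole norm of an asymptotic model of $Y$ is found, dimension by dimension, in the asymptotic structure of $X$, with no loss in the distortion (Theorem \ref{main} and Corollary \ref{beta}). The scope of the statement is discussed in Remark \ref{scope}, and applications are given in Sections \ref{sub} and \ref{mixed}.

One step of our proof parallels the method of Lima and Randrianarivony \cite{LR}, as developed by Dilworth, Kutzarova, Lancien and Randrianarivony \cite{DKLR}. A monotone constant attached to a map at large distances must become almost stationary, and at that place property $(\beta)$ forces the tines of a fork to collapse. They use one fork to compare two moduli. We use a similar stationarity argument, with asymptotic uniform convexity, along a nested family of scales, once for each coordinate of the model. It shows that an increment of $f$ hardly depends on vectors chosen much later. It remains to make these increments almost weakly null, which is achieved by a new combinatorial device, Lemma \ref{mask}.

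The decomposition of a nonlinear map by iterated weak limits comes from \cite{K07,KR,BKL,K13}. Slowly varying coefficients, which enter Lemma \ref{mask}, are familiar from the work of Gowers \cite{Gow} and from the interlacing graphs of Kalton \cite{K07}. Lemma \ref{smooth} is a variant of Bourgain's proof of Ribe's theorem \cite{Bou,GNS}.

\section{Asymptotic geometry}

The moduli of asymptotic convexity and smoothness of a Banach space $X$ are
\begin{align*}
\ov\delta_X(t)&=\inf_{x\in S_X}\ \sup_{\dim X/Z<\infty}\ \inf_{z\in S_Z}\|x+tz\|-1,\\
\ov\rho_X(t)&=\sup_{x\in S_X}\ \inf_{\dim X/Z<\infty}\ \sup_{z\in S_Z}\|x+tz\|-1,
\end{align*}
where $S_X$ is the unit sphere and subspaces are closed. Both are nondecreasing. The norm is AUC if $\ov\delta_X(t)>0$ for all $t>0$, and AUS if $\ov\rho_X(t)=o(t)$ at $0$.

Let $|\cdot|$ be an AUC norm, let $B,\theta>0$, and put $\delta=\frac\theta3\min\{1,\ov\delta_X(\theta/B)\}$. If a bounded family $(w_\alpha)$ tends weakly to $0$ along an ultrafilter, then
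\begin{equation}\label{auc}
\Big(|x|\le B,\ \ \lim_\alpha|w_\alpha|\ge\theta\Big)\ \Rightarrow\ \lim_\alpha|x+w_\alpha|\ge|x|+\delta .
\end{equation}
For $|x|\le\theta/3$ this is the triangle inequality. Otherwise it follows from the definition of $\ov\delta_X$, since $\dist(w_\alpha,Z)\to0$ for every $Z$ of finite codimension.

\medskip

A norm has \emph{property $(\beta)$} if for each $t>0$ there is $\delta>0$ such that $\inf_j\|x-x_j\|\le2-\delta$ whenever $x$ and the terms of a $t$-separated sequence $(x_j)$ lie in the unit ball. Uniformly convex norms have this property. We need the following known facts. See \cite[Section 6]{DKLR} for the linear theory and \cite[Theorem 4.1]{BKL} for the stability under embeddings.

\begin{thm}\label{known}
Let $X$ have an equivalent norm with property $(\beta)$. Then $X$ is reflexive and has an equivalent AUC norm. Every separable space which coarse Lipschitz embeds into $X$ is reflexive and has an equivalent AUS norm with modulus of power type.
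\end{thm}

Separability of $X$ is immaterial here, since the embedding may be restricted to a countable net.

\medskip

Fix a free ultrafilter $\U$ on $\N$. Iterated limits over integer indices are taken along $\U$. Given normalized weakly null sequences $(y^i_j)_{j\ge1}$ in $Y$, $1\le i\le n$, set
\begin{equation}\label{model}
\|a\|_E=\lim_{j_1}\cdots\lim_{j_n}\Big\|\sum_{i=1}^na_iy^i_{j_i}\Big\|,\qquad a\in\R^n .
\end{equation}
We call $E=(\R^n,\|\cdot\|_E)$ an \emph{asymptotic model} of $Y$, and the $n$ sequences its \emph{rows}. These spaces are the initial segments of the models of Halbeisen and Odell \cite{HO} generated by weakly null arrays. The unit vector basis $(e_i)$ of $E$ is normalized and monotone, so $|a_i|\le2\|a\|_E$.

If all the rows are equal to one sequence $(y_j)$, then \eqref{model} defines a norm $\|\cdot\|_S$ on finite sequences of any length, the \emph{spreading model} of $(y_j)$. It is unchanged by inserting zeros, and it does not increase when a coordinate is deleted. Unless it is equivalent to the $\ell_1$-norm, it satisfies
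\begin{equation}\label{bs}
\varphi_S(l):=\sup\{\|u\|_S:u\in[-1,1]^l\}=o(l)
\end{equation}
(see \cite{BeLa}). In a space with an equivalent AUS norm of power type $p>1$, one has $\varphi_S(l)=O(l^{1/p})$.

\medskip

Finally, the \emph{asymptotic structure} $\{X\}_n$ of Maurey, Milman and Tomczak-Jaegermann \cite{MMT} is the set of norms $\nu$ on $\R^n$ such that, for every $\eps>0$,
\begin{gather*}
\forall X_1\ \exists x_1\in X_1\ \cdots\ \forall X_n\ \exists x_n\in X_n\ \ \forall a\in\R^n\\
(1-\eps)\nu(a)\le\Big\|\sum_{i=1}^na_ix_i\Big\|\le(1+\eps)\nu(a),
\end{gather*}
where the $X_i$ range over the finite-codimensional subspaces of $X$. Unlike \cite{MMT}, we do not impose the normalization $\nu(e_i)=1$. A norm which is a pointwise limit of members of $\{X\}_n$ belongs to $\{X\}_n$.

\section{Asymptotic structure and coarse Lipschitz embeddings}

Two elementary lemmas are needed. For the first, fix a spreading model $\|\cdot\|_S$. A \emph{word} is a finite sequence of real numbers, and juxtaposition denotes concatenation. We allow two kinds of moves: inserting or deleting a zero, at no cost, and replacing $u$ by a word $u'$ of the same length, at cost $\|u-u'\|_S$. Let $d(u,u')$ be the infimum of the total costs of the finite chains of moves leading from $u$ to $u'$. This is a pseudometric. Since $\|\cdot\|_S$ ignores zeros,
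\begin{equation}\label{context}
d(LuR,Lu'R)\le d(u,u')\quad\text{for all words }L,R .
\end{equation}
The lemma says that suitable surroundings conceal the value of a letter.

\begin{lem}\label{mask}
Assume \eqref{bs}. For all $K,\eta>0$ there are words $L$ and $R$ such that
$$d(L\,t\,R,\ L\,t'R)\le\eta\quad\text{for all }t,t'\in[0,K].$$
\end{lem}

\begin{proof}
For a word $u$ of length $l$ and an integer $k$, consider the words of length $kl$
$$L_k(u)=\big(\tfrac1ku\big)\big(\tfrac2ku\big)\cdots\big(\tfrac kku\big),\qquad
R_k(u)=\big(\tfrac kku\big)\cdots\big(\tfrac2ku\big)\big(\tfrac1ku\big).$$
Put $l$ zeros in front of $L_k(u)$ and subtract the result from $L_k(u)u$. The difference consists of $k$ copies of $\frac1ku$ followed by zeros. Hence
$$d\big(L_k(u)u,L_k(u)\big)\le\|u\|_\infty\frac{\varphi_S(kl)}k\tto0\quad\text{as }k\to\infty .$$
In the same way $d(uR_k(u),R_k(u))\to0$. Comparing with $L_k(u)R_k(v)$ and using \eqref{context}, we obtain for any two words $u,v$
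\begin{equation}\label{two}
d\big(L_k(u)\,u\,R_k(v),\ L_k(u)\,v\,R_k(v)\big)\tto0 .
\end{equation}

Let $t_1,\dots,t_r$ be an $\eta/3$-net of $[0,K]$. We find, by induction on $j$, words $L,R$ such that $\{Lt_iR:i\le j\}$ has diameter less than $\eta/3$. Empty words will do for $j=1$. Given $L,R$ for $j$, put $u=Lt_1R$ and $v=Lt_{j+1}R$, and replace $L$ by $L_k(u)L$ and $R$ by $RR_k(v)$. By \eqref{context} the distances between the first $j$ words do not increase. By \eqref{two} the next word is as close as we wish to the first one when $k$ is large. This completes the induction. We conclude by taking $j=r$, because $d(LtR,Lt_iR)\le|t-t_i|$.
\end{proof}

The second lemma produces a linear embedding by averaging the increments of a nonlinear map. What matters for us is the bound on the averaging density.

\begin{lem}\label{smooth}
Let $E$ be an $n$-dimensional asymptotic model, $D\ge1$ and $0<\eps<1$. There are $c,C>0$ with the following property. Let $Q\subset\R^n$ be a translate of $[0,K]^n$, where $cK\ge1$. Let $G$ be a $D$-Lipschitz map from $E$ into a Banach space such that
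$$\|G(t)-G(t')\|\ge\|t-t'\|_E-cK\quad\text{for all }t,t' .$$
Then there is a probability density $\psi\le CK^{-n}$, supported in $Q$, for which the vectors $v_i=\int(G(t+e_i)-G(t))\psi(t)\,dt$ satisfy
$$(1-\eps)\|a\|_E\le\Big\|\sum_{i=1}^na_iv_i\Big\|\le(D+\eps)\|a\|_E,\qquad a\in\R^n .$$
\end{lem}

\begin{proof}
Put $\gamma=\eps/(2+D+2n)$. Let $\mathcal A\subset S_E$ be a finite $\gamma$-net of $S_E$, and let $N\ge1+D|\mathcal A|/\gamma$ be an integer. Fix a smooth probability density $\phi$ supported in the unit ball of $E$, and write $\phi_r=r^{-n}\phi(\cdot/r)$. There is $\kappa$ such that
\begin{equation}\label{shift}
\|\phi_r(\cdot+h)-\phi_r\|_{L_1}\le\kappa\|h\|_E/r .
\end{equation}
Choose $0<q\le1/8$ with $(1+4D+D\kappa)\sqrt q\le\gamma$, and set $c=q^{N+1}$ and $C=\|\phi\|_\infty q^{-nN}$.

For $1\le k\le N$ let
$$r_k=Kq^k,\qquad\psi_k=\phi_{r_k}*\cdots*\phi_{r_N},\qquad G_k=G*\psi_k .$$
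The map $G_k$ is smooth and $D$-Lipschitz, and $\|G_k-G\|\le2Dr_k$ everywhere. For $a\in\mathcal A$ put $g^a_k(t)=\|\partial_aG_k(t)\|$ and, if $k<N$, $h^a_k=g^a_{k+1}*\phi_{r_k}$. By convexity $g^a_k\le h^a_k\le D$.

Let $\ell=\sqrt q\,r_k$. The mean of $g^a_{k+1}$ on any segment $[t,t+\ell a]$ is at least
$$\frac{\|G_{k+1}(t+\ell a)-G_{k+1}(t)\|}{\ell}\ge1-\frac{cK+4Dr_{k+1}}\ell\ge1-(1+4D)\sqrt q .$$
The same is therefore true of $h^a_k$. By \eqref{shift}, $h^a_k$ varies by at most $D\kappa\sqrt q$ on such a segment. Thus $h^a_k\ge1-\gamma$ everywhere.

Let $B_k$ be the closed ball of $E$ of radius $r_1+\dots+r_{k-1}$ about the center of $Q$, and let $s_k=\max_{B_k}\sum_{a\in\mathcal A}g^a_k$. On $B_k$ we have $\sum_ah^a_k\le s_{k+1}$. In particular $0\le s_1\le\dots\le s_N\le D|\mathcal A|$, so $s_{k+1}-s_k\le\gamma$ for some $k<N$. At a point $t^*\in B_k$ where $s_k$ is attained, the nonnegative numbers $h^a_k(t^*)-g^a_k(t^*)$ add up to at most $\gamma$. Hence $g^a_k(t^*)\ge1-2\gamma$ for all $a\in\mathcal A$, and the derivative $T$ of $G_k$ at $t^*$ satisfies
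$$(1-2\gamma-D\gamma)\|a\|_E\le\|Ta\|\le D\|a\|_E,\qquad a\in\R^n .$$

Take $\psi(t)=\psi_k(t^*-t)$. It is bounded by $CK^{-n}$. Its support lies within distance $2r_1\le K/4$ of the center of $Q$, hence in $Q$. Finally $v_i=G_k(t^*+e_i)-G_k(t^*)$, and \eqref{shift} gives
$$\|v_i-Te_i\|\le D\kappa/r_k\le D\kappa q\le\gamma .$$
Since $\sum|a_i|\le2n\|a\|_E$, the lemma follows.
\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Let $X$ be a reflexive space with an equivalent AUC norm, and let $Y$ coarse Lipschitz embed into $X$ with distortion at most $D$. Let $E$ be an $n$-dimensional asymptotic model of $Y$ such that the spreading model of each row satisfies \eqref{bs}. Then there is $\nu\in\{X\}_n$ with
$$\|a\|_E\le\nu(a)\le D\|a\|_E\quad\text{for all }a\in\R^n .$$
\end{thm}

\begin{proof}
After translating and rescaling the embedding $f$, we have $f(0)=0$ and, for some constant $b$,
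\begin{equation}\label{f}
\|y-y'\|-b\le\|f(y)-f(y')\|\le D\|y-y'\|+b,\qquad y,y'\in Y .
\end{equation}
Let $|\cdot|$ be an AUC norm on $X$ with $|x|\le\|x\|\le\Lambda|x|$.

Fix $0<\eps<1/2$, and take $c,C$ from Lemma \ref{smooth}. Let $\tau=\eps/(4n(nC+1))$. Let $\delta$ be given by \eqref{auc} for $B=D+1$ and $\theta=\tau/\Lambda$. Put $\Gamma=2D/\delta$, and choose an integer $H\ge D\Gamma/\tau$. Define integers by $M_n=0$ and $M_{j-1}=n+HM_j$, and let $M=M_0$.

\medskip
\emph{Step 1: the configuration in $Y$.}
For $1\le m\le M$, let $i(m)\in\{1,\dots,n\}$ be congruent to $m$ modulo $n$. We choose numbers $K_m,\rho_m$ and words $L_m,R_m$ for $m=M,M-1,\dots,1$, in this order. First let $K_m$ be an integer multiple of $K_{m+1}$ (with $K_{M+1}=1$) such that
\begin{equation}\label{scales}
cK_m\ge1+4D\sum_{l>m}\rho_l .
\end{equation}
Next apply Lemma \ref{mask} to the spreading model of the row $i(m)$, so that the words $u_m(t)=L_m\,t\,R_m$ satisfy
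\begin{equation}\label{masked}
d\big(u_m(t),u_m(t')\big)\le\tau/D\quad\text{for }t,t'\in[0,K_m+1].
\end{equation}
Finally let $\rho_m$ be the $\ell_1$-norm of $u_m(K_m)$.

Denote by $\lambda_m$ the length of $u_m(t)$. We equip $I_m=\N^{\lambda_m}$ with the product ultrafilter $\U\otimes\dots\otimes\U$, so that a limit over $I_m$ is an iterated limit as in \eqref{model}. For $t\in\R$ and $\alpha\in I_m$ let
$$y_m(t,\alpha)=\sum_{k=1}^{\lambda_m}u_m(t)_k\;y^{i(m)}_{\alpha(k)} .$$

\medskip
\emph{Step 2: its image in $X$.}
On the space of bounded functions $v:\N\times I_1\times\dots\times I_M\tto X$ consider the seminorm
$$\|v\|=\lim_s\lim_{\alpha_1}\cdots\lim_{\alpha_M}\|v(s,\alpha_1,\dots,\alpha_M)\|,$$
and the seminorm $|v|$ obtained in the same way from $|\cdot|$. For $0\le l\le M$ let $P_lv$ be the iterated weak limit of $v$ over $\alpha_{l+1},\dots,\alpha_M$, the limit over $\alpha_M$ being the innermost. It exists by reflexivity, and it depends only on $s,\alpha_1,\dots,\alpha_l$. The maps $P_l$ are linear and contractive for both seminorms, and $P_lP_{l'}=P_{\min(l,l')}$. They extend to the Banach space $Z$ obtained by dividing by the kernel of the seminorm and completing.

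Define $F:\R^M\tto Z$ by
$$F(t)(s,\alpha_1,\dots,\alpha_M)=\frac1s\,f\Big(s\sum_{m=1}^My_m(t_m,\alpha_m)\Big),$$
and write $\Delta_mF(t)=F(t+e_m)-F(t)$. The limit in $s$ removes the constant $b$ from \eqref{f}. So $F$ is $D$-Lipschitz in each coordinate, and $\|\Delta_mF(t)\|\le D$. We shall use four further properties.

\begin{enumerate}
\item[(a)] Let $m_1<\dots<m_n$ with $i(m_j)=j$. If $t'-t=\sum_ja_je_{m_j}$, then
$$\|a\|_E\le\|F(t')-F(t)\|\le D\|a\|_E .$$
\item[(b)] If $t_m\in[0,K_m]$ for all $m>l$, then $\|F(t)-P_lF(t)\|\le2D\sum_{m>l}\rho_m$.
\item[(c)] If $t_m\in[0,K_m]$, then $\|P_{m-1}\Delta_mF(t)\|\le\tau$.
\item[(d)] If $v$ is a bounded function with $\|v\|\le D$, then
$$\|v-P_lv\|\le\tau+\Gamma\big(|v|-|P_lv|\big).$$
\end{enumerate}

Property (a) follows from \eqref{model} and \eqref{f}. For (b), omit the terms with $m>l$ from the definition of $F(t)$. The resulting function is fixed by $P_l$, and it lies within $D\sum_{m>l}\rho_m$ of $F(t)$.

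To prove (c), fix the coordinates of $t$ other than $t_m$. For an arbitrary word $u=(u_1,\dots,u_\lambda)$, let $W(u)$ be the iterated weak limit, over $j_1,\dots,j_\lambda,\alpha_{m+1},\dots,\alpha_M$, of
$$\frac1s\,f\Big(s\sum_{l\ne m}y_l(t_l,\alpha_l)+s\sum_{k=1}^\lambda u_k\,y^{i(m)}_{j_k}\Big).$$
This is a bounded function of $s,\alpha_1,\dots,\alpha_{m-1}$, and $P_{m-1}F(t)=W(u_m(t_m))$. Inserting a zero in $u$ only adds a limit over an index which does not occur, so it does not change $W(u)$. If $u$ and $u'$ have the same length, then \eqref{f} and the weak lower semicontinuity of the norm give $\|W(u)-W(u')\|\le D\|u-u'\|_S$, where $S$ is the spreading model of the row $i(m)$. Hence $W$ is $D$-Lipschitz for the pseudometric $d$, and (c) follows from \eqref{masked}.

In (d) we may assume that $\|v-P_lv\|>\tau$. For $(s,\alpha_1,\dots,\alpha_l)$ in a set belonging to the product ultrafilter, \eqref{auc} then applies to the vector $x=P_lv(s,\alpha_1,\dots,\alpha_l)$ and the family $v-x$, indexed by the remaining variables. So $|v|-|P_lv|\ge\delta$, whereas $\|v-P_lv\|\le2D=\Gamma\delta$.

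\medskip
\emph{Step 3: almost stationary scales.}
Let $\Pi=\prod_m[0,K_m]$, and let $\sigma_m(l)$ be the mean of $|P_l\Delta_mF|$ over $\Pi$. As a function of $l$ it is nondecreasing, with values in $[0,D]$. We claim that there are $m_1<\dots<m_n$ with $i(m_j)=j$ and
\begin{equation}\label{stat}
\sigma_{m_j}(m_n)-\sigma_{m_j}(m_{j+1}-1)\le\tau/\Gamma\qquad(1\le j<n).
\end{equation}
Start from the interval of integers $J_0=(0,M_0]$. Given $J_{j-1}=(k,k+M_{j-1}]$, pick $m_j\in(k,k+n]$ with $i(m_j)=j$. If $j<n$, split $(k+n,k+M_{j-1}]$ into $H$ intervals of length $M_j$. One of them, say $J_j=(k',k'+M_j]$, satisfies
$$\sigma_{m_j}(k'+M_j)-\sigma_{m_j}(k')\le D/H\le\tau/\Gamma .$$
Since $m_{j+1},\dots,m_n$ will all lie in $J_j$, we obtain \eqref{stat}.

Put $l_j=m_{j+1}-1$ for $0\le j<n$, and $l_n=m_n$. The function $v=P_{m_n}\Delta_{m_j}F(t)$ is a fork with handle $P_{l_j}v$, and \eqref{stat} says that on average it is barely longer than its handle. Applying (d) to it, we see that the continuous function
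$$\xi(t)=\sum_{j=1}^{n-1}\big\|(P_{m_n}-P_{l_j})\Delta_{m_j}F(t)\big\|$$
has mean at most $2n\tau$ over $\Pi$.

\medskip
\emph{Step 4: linearization.}
The integer $K=K_{m_n}$ divides each $K_{m_j}$. By Fubini's theorem, we can fix values $t_m\in[0,K_m]$ for $m\notin\{m_1,\dots,m_n\}$, and find a cube $Q\subset\prod_j[0,K_{m_j}]$ of side $K$, such that the mean of $\xi$ over $Q$ is at most $2n\tau$.

Consider $G=P_{m_n}F$ as a function of $(t_{m_1},\dots,t_{m_n})\in E$. It is $D$-Lipschitz by (a). By (a), (b) and \eqref{scales},
$$\|G(t)-G(t')\|\ge\|t-t'\|_E-4D\sum_{m>m_n}\rho_m\ge\|t-t'\|_E-cK .$$
Let $\psi$ and $v_j=\int P_{m_n}\Delta_{m_j}F(t)\,\psi(t)\,dt$ be given by Lemma \ref{smooth}. The bound $\psi\le CK^{-n}$ and property (c) yield
$$\|v_j-P_{l_j}v_j\|\le2nC\tau\qquad\text{and}\qquad\|P_{l_{j-1}}v_j\|\le\tau .$$
Choose a bounded function $v_j'$ within $\tau/2$ of $v_j\in Z$, and put $z_j=(P_{l_j}-P_{l_{j-1}})v_j'$. Then $\|z_j-v_j\|\le(2nC+2)\tau=\eps/(2n)$. Consequently the norm $\nu_\eps(a)=\|\sum_ja_jz_j\|$ satisfies
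\begin{equation}\label{nu}
(1-2\eps)\|a\|_E\le\nu_\eps(a)\le(D+2\eps)\|a\|_E .
\end{equation}

\medskip
\emph{Step 5: $\nu_\eps$ belongs to $\{X\}_n$.}
Group the variables into $\omega_0=(s,\alpha_1,\dots,\alpha_{l_0})$ and $\omega_j=(\alpha_m)_{l_{j-1}<m\le l_j}$, and let $\mathcal V_0,\dots,\mathcal V_n$ be the corresponding product ultrafilters. The function $z_j$ depends only on $\omega_0,\dots,\omega_j$. For fixed $\omega_0,\dots,\omega_{j-1}$ it tends weakly to $0$ along $\mathcal V_j$.

Given $\eta>0$, let $\mathcal G$ be the set of those $(\omega_0,\dots,\omega_n)$ for which
$$(1-\eta)\nu_\eps(a)\le\Big\|\sum_{j=1}^na_jz_j(\omega_0,\dots,\omega_j)\Big\|\le(1+\eta)\nu_\eps(a)\quad\text{for all }a .$$
Since the $z_j$ are bounded, testing on a finite net of vectors $a$ shows that $\mathcal G\in\mathcal V_0\otimes\dots\otimes\mathcal V_n$. We choose $\omega_0,\dots,\omega_n$ one after the other, each time keeping the section of $\mathcal G$ in the product of the remaining ultrafilters. The admissible $\omega_j$ form a set in $\mathcal V_j$. So, once a finite-codimensional subspace $X_j$ is presented, we can also require $\dist(z_j(\omega_0,\dots,\omega_j),X_j)$ to be as small as we please, and we take for $x_j$ a nearby vector of $X_j$. As $\eta$ is arbitrary, $\nu_\eps\in\{X\}_n$.

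By \eqref{nu}, any pointwise cluster point of $\nu_\eps$ as $\eps\to0$ is the required norm.
\end{proof}

For targets with property $(\beta)$, no condition on the model remains.

\begin{cor}\label{beta}
Let $X$ have an equivalent norm with property $(\beta)$; for instance, let $X$ be superreflexive. Suppose that $Y$ coarse Lipschitz embeds into $X$ with distortion at most $D$. Then for every $n$ and every $n$-dimensional asymptotic model $E$ of $Y$ there is $\nu\in\{X\}_n$ with $\|\cdot\|_E\le\nu\le D\|\cdot\|_E$.
\end{cor}

\begin{proof}
Apply Theorem \ref{known} to the closed linear span of the rows of $E$. It shows that their spreading models satisfy \eqref{bs}, and that $X$ meets the hypotheses of Theorem \ref{main}.
\end{proof}

\begin{rmk}\label{scope}
The hypothesis concerns asymptotic models, which are generated by arrays. The conclusion concerns the asymptotic structure, which is generated by trees. We do not know whether $E$ may be an arbitrary member of $\{Y\}_n$: the proof of (c) uses that later vectors do not depend on earlier indices. The distinction disappears when $Y$ has a subsymmetric basis, as we see next. We make no claim for targets without an equivalent AUC norm.
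\end{rmk}

\section{Subsymmetric bases and Orlicz spaces}\label{sub}

A normalized basis is \emph{$1$-subsymmetric} if it is $1$-unconditional and isometrically equivalent to all its subsequences. It is \emph{subsymmetric} if this holds for some equivalent norm.

\begin{cor}\label{block}
Let $X$, $Y$ and $D$ be as in Corollary \ref{beta}, and assume that $Y$ has a $1$-subsymmetric basis $(y_j)$.
\begin{enumerate}
\item[(i)] For every $n$ and every $\mu\in\{Y\}_n$ there is $\nu\in\{X\}_n$ with $\mu\le\nu\le D\mu$.
\item[(ii)] If $X$ has a basis, then for all $n$ and $\eps>0$ it has a block sequence $(x_i)_{i\le n}$ which is $(D+\eps)$-equivalent to $(y_i)_{i\le n}$.
\end{enumerate}
\end{cor}

\begin{proof}
Presenting tail subspaces in the definition of $\{Y\}_n$ shows that $\mu$ is a limit of norms $\|\sum_ia_ib_i\|$, where $(b_i)_{i\le n}$ is a block sequence of $(y_j)$. Since $Y$ is reflexive, the shifts of $b_i$ form a weakly null sequence. After normalization, these $n$ sequences generate the norm of the normalized $(b_i)$ as an asymptotic model. Thus (i) follows from Corollary \ref{beta} by rescaling the coordinates and passing to a limit. For (ii), take all the rows equal to $(y_j)$ and present tail subspaces in $X$.
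\end{proof}

In particular, if two superreflexive spaces with subsymmetric bases are uniformly homeomorphic, then each basis is crudely block finitely representable in the other.

\medskip

Let $\Phi$ be an Orlicz function with $\Phi(1)=1$, and let $\ell_\Phi$ be the associated sequence space, whose unit ball is $\{x:\sum_k\Phi(|x(k)|)\le1\}$. We assume that $\ell_\Phi$ is reflexive. It is then superreflexive \cite[Sections 1.f and 2.b]{LT2}. Denote by $C_{\Phi,1}$ the closed convex hull in $C[0,1/2]$ of the functions $\Phi(\lambda\,\cdot)/\Phi(\lambda)$, $0<\lambda<1$. Lindenstrauss and Tzafriri proved that this set is compact, and that $\ell_\Psi$ embeds linearly into $\ell_\Phi$ for every $\Psi\in C_{\Phi,1}$ \cite[Lemma 4.a.6 and Theorem 4.a.8]{LT1}. Here $\Psi$ is extended to a convex function on $[0,\infty)$.

A comparison of moduli, as in \cite[Section 5]{DKLR}, gives inequalities between the indices of Orlicz functions. Corollary \ref{beta} recovers the function itself.

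\begin{thm}\label{orlicz}
Suppose that $Y$ coarse Lipschitz embeds into a reflexive space $\ell_\Phi$. Then the spreading model of any normalized weakly null sequence in $Y$ is equivalent to the norm of $\ell_\Psi$ for some $\Psi\in C_{\Phi,1}$. If $Y$ has a subsymmetric basis, then $Y$ is isomorphic to an Orlicz sequence space and embeds linearly into $\ell_\Phi$.
\end{thm}

\begin{proof}
Let $\|\cdot\|_S$ be the spreading model and $D$ the distortion. By Corollary \ref{beta}, for every $n$ there are disjointly supported $x_1,\dots,x_n\in\ell_\Phi$ with $\frac12\|a\|_S\le\|\sum a_ix_i\|\le2D\|a\|_S$. After normalizing them we have, with $B=4D$,
\begin{equation}\label{blocks}
B^{-1}\|a\|_S\le\Big\|\sum_{i=1}^na_ix_i\Big\|\le B\|a\|_S .
\end{equation}
The functions $\Phi_i(t)=\sum_k\Phi(t|x_i(k)|)$ belong to $C_{\Phi,1}$, because $\Phi_i(1)=1$.

Fix $l$. If $n$ is large, compactness provides $i_1<\dots<i_l$ and $\Psi_l\in C_{\Phi,1}$ such that $|\Phi_{i_k}-\Psi_l|\le l^{-2}$ on $[0,1/2]$ for all $k$. Let $\Psi$ be a cluster point of $(\Psi_l)$. We apply \eqref{blocks} to the vectors $x_{i_k}$ and pass to the limit. For every finitely supported $a$ with $\|a\|_\infty\le1/2$, this gives
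$$\|a\|_S\le B^{-1}\ \Rightarrow\ \sum_k\Psi(|a_k|)\le1,\qquad
\|a\|_S\ge B\ \Rightarrow\ \sum_k\Psi(|a_k|)\ge1 .$$
Both $\|\cdot\|_S$ and the norm of $\ell_\Psi$ dominate a multiple of $\|\cdot\|_\infty$, so the restriction on $a$ is automatic when either norm of $a$ is small. The two norms are therefore equivalent.

A subsymmetric basis of the reflexive space $Y$ is weakly null and equivalent to its spreading model. This gives the last assertion.
\end{proof}

\begin{cor}
Between reflexive Orlicz sequence spaces, coarse Lipschitz embeddability and linear embeddability coincide. For $1<p\ne q<\infty$, the Lorentz space $\ell_{p,q}$ does not coarse Lipschitz embed into any reflexive Orlicz sequence space.
\end{cor}

\begin{proof}
The first assertion is contained in Theorem \ref{orlicz}. In $\ell_{p,q}$ a sum of $n$ distinct basis vectors has norm of order $n^{1/p}$. If this basis were equivalent to that of $\ell_\Psi$, then $\Psi$ would be equivalent to $t^p$ at $0$, which would force $q=p$.
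\end{proof}

\section{Mixed sums of $\ell_p$-spaces}\label{mixed}

It is shown in \cite{KR} that $\ell_r$ does not coarse Lipschitz embed into $\ell_p\oplus\ell_q$ unless $r\in\{p,q\}$. We finish with an extension to an infinite sum. It applies, for example, to the pair $\ell_2$ and $\ell_3(\ell_{3/2})$, for which neither Ribe's theorem nor the asymptotic moduli give any obstruction.

\begin{cor}
Let $1<q<p<\infty$ and $1\le r<\infty$. Then $\ell_r$ coarse Lipschitz embeds into $\ell_p(\ell_q)$ if and only if $r\in\{p,q\}$.
\end{cor}

\begin{proof}
Only the necessity needs a proof. The target is uniformly convex, so $r>1$ by Theorem \ref{known}. By Corollary \ref{block}, for every $n$ there are disjointly supported $x_1,\dots,x_n\in\ell_p(\ell_q)$ which are equivalent to the basis of $\ell_r^n$, with a constant independent of $n$. Disjoint vectors satisfy a lower $\ell_p$-estimate and an upper $\ell_q$-estimate, so $q\le r\le p$. Assume that $r>q$.

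Put $s=p/q$, and let $w_i\in\ell_s$ be the sequence of the $q$th powers of the norms of the components of $x_i$. Then $w_i\ge0$, and for $A\subset\{1,\dots,n\}$
$$\Big\|\sum_{i\in A}w_i\Big\|_s^s=\Big\|\sum_{i\in A}x_i\Big\|^p\approx|A|^{p/r} .$$
Fix $k$, and let $A$ contain each index independently with probability $k/n$. Rosenthal's inequality \cite{Ros} states that
$$\mathbb E\Big(\sum_i\zeta_i\Big)^s\le C_s\Big(\Big(\sum_i\mathbb E\zeta_i\Big)^s+\sum_i\mathbb E\zeta_i^s\Big)$$
for independent random variables $\zeta_i\ge0$. Using it in each coordinate of $\ell_s$, together with Jensen's inequality, we get
$$k^{p/r}\le\mathbb E|A|^{p/r}\le C'\big((k/n)^{p/q}\,n^{p/r}+k\big),$$
where $C'$ depends on neither $k$ nor $n$. Letting $n\to\infty$ gives $k^{p/r}\le C'k$ for all $k$. Hence $r=p$.
\end{proof}

\end{document}
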